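\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,booktabs,tcolorbox,thm-restate,palatino}
\usepackage[colorlinks,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Fully Dynamic Independent Sets of Disks\\ with a Sorted List and a Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore, N\"ollenburg, T\'oth, and Wulms proved that a constant-factor approximation of a maximum independent set of arbitrary disks can be maintained under insertions and deletions in polylogarithmic expected amortized time. We give a two-page proof of their theorem.

We sort the disks in a fixed order and scan them with a stack, testing each disk against the top of the stack only. Because the test involves a single disk, one farthest neighbor query can dismiss a whole subtree of a search tree on the sorted list. The scan then takes time nearly linear in the size of its output, and it suffices to repeat it periodically. No quadtree or other subdivision of the plane is stored, and the solution is never repaired locally.
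\end{abstract}

\section{Introduction}

The maximum independent set (\textsc{MIS}) problem asks for a largest set of pairwise nonadjacent vertices in a graph. General graphs admit no constant-factor approximation in polynomial time unless $\mathsf{P}=\mathsf{NP}$~\cite{Zuc07}, but graphs that come from geometry often do.

\medskip\noindent\textbf{Geometric Independent Set.}
A set of geometric objects is \emph{independent} if its members are pairwise disjoint. For disks in the plane, \textsc{MIS} is \textsf{NP}-hard~\cite{CCJ90} and has polynomial-time approximation schemes~\cite{Chan03,EJS05}. A constant factor is easy to achieve: go through the disks by increasing radius, and keep each disk that misses all disks kept so far~\cite{EKNS00,MBHRR95}.

\medskip\noindent\textbf{Dynamic Geometric Independent Set.}
When objects are inserted and deleted, one wants a constant factor at a small cost per update. This was achieved for hypercubes by Henzinger et al.~\cite{HNW20} and by Bhore et al.~\cite{BCIK20}. For fat objects, Cardinal et al.~\cite{CIK21} obtained sublinear worst-case update time, and Bhore and Chan~\cite{BC25a} obtained $O(n^\delta)$ amortized time for any fixed $\delta>0$.

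The first polylogarithmic bound for disks is due to Bhore, N\"ollenburg, T\'oth, and Wulms~\cite[Theorem~3]{BNTW}. They maintain greedy solutions in eight compressed trees of grid cells. Barrier disks and six invariants keep each repair local, and the separator-based MIX algorithm of~\cite{CIK21} switches between the eight solutions. Bhore and Chan~\cite{BC25b} later gave a much simpler algorithm with fewer logarithmic factors, which also covers hypercubes and piercing sets. Theirs is the closest earlier work.

The greedy algorithm is hard to speed up because it has to search for a disk that avoids \emph{many} chosen disks. Searching for a disk that avoids \emph{one} disk is just a farthest neighbor query.

\begin{tcolorbox}
\begin{question}\label{q:one}
Can the disks be ordered so that a greedy algorithm needs to test each disk only against the last one it chose?
\end{question}
\end{tcolorbox}

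\subsection*{Our Contributions}

We show that quadtree postorder answers Question~\ref{q:one}, provided that up to half of the chosen disks are left out of the solution. This gives a short proof of the theorem of~\cite{BNTW}; see Table~\ref{tab}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is an algorithm that supports insertions and deletions of disks in the plane, with no restriction on radii or positions, and holds an explicit independent set of size $\Omega(\OPT)$ after every update. Its expected amortized update time is polylogarithmic in the number of disks.
\end{restatable}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Objects & Amortized update time & Reference\\
\midrule
Fat objects in $\mathbb{R}^d$ & $O(n^\delta)$ & \cite{BC25a}\\
Disks & $(\log n)^{O(1)}$ expected & \cite{BNTW}, improved in \cite{BC25b}\\
Disks & $O(\log^5 n)$ expected & Theorem~\ref{thm:main}\\
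Hypercubes in $\mathbb{R}^d$ & $O(\log^{2d+1} n)$ & \cite{BCIK20}, improved in \cite{BC25b}\\
Hypercubes in $\mathbb{R}^d$ & $O(\log n)$ & Corollary~\ref{cor:cubes}\\
\bottomrule
\end{tabular}
\caption{Dynamic constant-factor approximations of \textsc{MIS}.}\label{tab}
\end{table}

The whole proof is in Section~\ref{sec:disks}. It consists of a sort key, a three-step scan with a single invariant, a pruned traversal of a search tree, and periodic recomputation. It uses two general-purpose tools, both also used in~\cite{BNTW}: weight-balanced trees and dynamic farthest neighbor search. It needs no compressed quadtree, decomposition into paths, cell location, or separator theorem. Section~\ref{sec:ext} contains two extensions on which Theorem~\ref{thm:main} does not depend.

\medskip\noindent\textbf{Origin of the Ideas.}
The packing argument is that of the classical greedy algorithm. Shifting quadtrees by thirds, and representing a quadtree by a sorted list, are standard~\cite{Chan98,CHJ20,HP11}. Giving up the branching cells of a quadtree goes back to~\cite{BCIK20,BNTW}. The paper~\cite{BNTW} also summarizes a partial solution by one obstacle disk, and stores farthest neighbor structures in a balanced tree (over grid levels). Periodic recomputation by an output-sensitive algorithm appears in~\cite{BC25a,CIK21,GP13}. Our contribution is the one-pass scan, which lets all of this take place in a one-dimensional search tree. We know~\cite{BC25b} only through its abstract, so we cannot compare the two proofs step by step or rule out overlap between them.

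\section{Preliminaries}\label{sec:pre}

A disk $D$ is closed, with center $p_D$ and radius $r_D>0$. We write $\lambda D$ for the disk with center $p_D$ and radius $\lambda r_D$. The dynamic set $\DD$ is initially empty, and $n\ge 2$ is an upper bound on its size.\footnote{To get bounds in terms of the current size, start afresh whenever the size has doubled or halved.} For $\CC\subseteq\DD$, let $\OPT(\CC)$ be the size of a largest independent subset of $\CC$, and let $\OPT=\OPT(\DD)$.

\paragraph{Model of Computation.}
As in~\cite{BNTW}, we use a real RAM with the usual constant-time quadtree primitives: rounding, integer logarithms, and the lowest common ancestor of two cells~\cite[Chapter~2]{HP11}. These go beyond the purely algebraic model; see~\cite{BCHR26}. We need them only to compute and compare sort keys.

\paragraph{Weight-Balanced Trees.}
A weight-balanced binary search tree stores at most $n$ keys in its leaves, has height $O(\log n)$, and is rebalanced by rotations along the search path. Over $m$ updates to an initially empty tree, the sizes of the rotated subtrees sum to $O(m\log n)$~\cite{BM80,WL85}.

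\paragraph{Farthest Neighbor Queries.}
We use the following extension of Chan's dynamic convex hull structure~\cite{Chan10}.

\begin{theorem}[{Kaplan et al.~\cite[Theorem~8.3]{KMRSS20}}]\label{thm:env}
Fix a family of continuous functions $\mathbb{R}^2\to\mathbb{R}$ of constant description complexity, in which every finite subfamily has a lower envelope of linear complexity. A set of at most $n$ of these functions can be maintained in $U(n)=(\log n)^{O(1)}$ expected amortized time per insertion or deletion, so that their minimum at a query point can be found in $O(\log^2 n)$ time.
\end{theorem}

Kaplan et al.\ obtain $U(n)=O(\log^{11}n)$, and Liu~\cite{Liu22} improves this to $U(n)=O(\log^4 n)$. The theorem applies to the functions $q\mapsto r_D-\|q-p_D\|$, since their lower envelope projects to an additively weighted farthest-site Voronoi diagram, which has linear complexity~\cite{MMR01,Rap89}. (As usual, degeneracies are removed by symbolic perturbation.) We obtain a \emph{farthest neighbor structure}: it stores a dynamic set of disks and returns $\max_D(\|q-p_D\|-r_D)$ for a query point $q$.

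\section{Disks of Arbitrary Radii}\label{sec:disks}

We define the order in Section~\ref{sec:order} and the scan in Section~\ref{sec:scan}. We make the scan output-sensitive in Section~\ref{sec:skip}, and handle updates in Section~\ref{sec:dyn}.

\subsection{Sorting the Disks}\label{sec:order}

\begin{lemma}\label{lem:order}
The disks of the plane can be divided into four linearly ordered classes, and each disk $D$ can be given a square $c(D)$, its \emph{cell}, so that:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $D\subset c(D)\subset 17D$.
\item The disks $E$ that precede $D$ in its class form two consecutive groups. First come disks with $c(E)\cap c(D)=\emptyset$, and then disks with $c(E)\subseteq c(D)$ and $r_E\le r_D$.
\end{enumerate}
Finding the class and cell of a disk, and comparing two disks, take $O(1)$ time.
\end{lemma}

\begin{proof}
There is one class for each $(a,b)\in\{\frac13,\frac23\}^2$. Its cells of level $i\in\mathbb{Z}$ are the open squares of side $2^i$ cut out by the lines
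\[
x\in(-2)^i(\mathbb{Z}+a)\qquad\text{and}\qquad y\in(-2)^i(\mathbb{Z}+b).
\]
Since $-2a\equiv a$ and $-2b\equiv b \pmod 1$, every line of level $i+1$ is also a line of level $i$, so the cells are nested as in a quadtree. The lines of level $i$ are at distance at least $2^i/3$ from the origin. Hence any two cells of a class belong to an ordinary quadtree rooted at a large enough cell around the origin.

Given $D$, take the level $i$ with $6r_D<2^i\le 12r_D$. Over all four classes, distinct parallel lines of level $i$ are at least $2^i/3>2r_D$ apart. Thus $D$ meets at most one vertical and one horizontal line, and we can choose $a$ and $b$ to avoid them. Put $D$ in the first such class, and let $c(D)$ be the cell of level $i$ that contains $D$. Its diameter is at most $12\sqrt2\,r_D<17r_D$, which gives~(a).

Sort each class by the postorder of the cells, visiting the quadrants of a cell in a fixed order. Break ties by radius, and then by center and identifier. In postorder, the proper descendants of a cell come immediately before it, and all other earlier cells are disjoint from it. Disks of lower level have smaller radii, so (b) follows. The time bounds follow from the primitives of Section~\ref{sec:pre}.
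\end{proof}

From here on, we use nothing about the grids except (a) and (b).

\subsection{A Static Scan with a Stack}\label{sec:scan}

Say that a disk $E$ \emph{blocks} a disk $D$ if $r_D\ge r_E$ and $D$ intersects $17E$. Every disk blocks itself.

\begin{lemma}\label{lem:pack}
A disk $E$ blocks at most $361$ members of any independent set.
\end{lemma}

\begin{proof}
Shrink each blocked member to radius $r_E$, toward one of its points in $17E$. The resulting disks are disjoint and lie in $19E$. By area, there are at most $19^2$ of them.
\end{proof}

\begin{tcolorbox}
\texttt{Scan}. Start with an empty stack and $I=\emptyset$. For each input disk $D$ of one class, in order:
\begin{enumerate}[nosep]
\item If there is a top disk and it blocks $D$, skip to the next disk.
\item While there is a top disk and its cell is contained in $c(D)$, pop it.
\item Push $D$. If step~2 popped at most one disk, add $D$ to $I$.
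\end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{lem:scan}
If \texttt{Scan} pushes $k$ disks on input $\CC$, then $I$ is independent, $|I|\ge k/2$, and $\OPT(\CC)\le 361k$.
\end{lemma}

\begin{proof}
Every disk of $\CC$ is blocked by a pushed disk, so $\OPT(\CC)\le361k$ by Lemma~\ref{lem:pack}. There are at most $k$ pops, and every pushed disk that is not added to $I$ causes at least two. Hence $|I|\ge k/2$.

For independence, note that \emph{the cells of the disks on the stack cover all disks pushed so far}. Indeed, when $D$ is pushed, $c(D)$ contains $D$ and all cells just popped. It therefore suffices to show that a disk $D$ added to $I$ misses the cell of every disk that was on the stack when $D$ arrived.

The stack is sorted, so by~(b) the disks that survive step~2 have cells disjoint from $c(D)\supset D$. If step~2 pops a disk $E$, then $E$ is the only one, so it was the top disk in step~1 and does not block $D$. As $r_E\le r_D$ by~(b), this means that $D$ misses $17E$, which contains $c(E)$ by~(a).
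\end{proof}

\subsection{Skipping Blocked Disks Using Farthest Neighbor Queries}\label{sec:skip}

\begin{lemma}\label{lem:skip}
The set $\DD$ can be maintained in $O(U(n)\log n)$ expected amortized time per update so that, on request, an independent set $S$ with $\OPT\le 2888\,|S|$ can be computed in $O((|S|+1)\log^3 n)$ time.
\end{lemma}

\begin{proof}
Keep each class in a weight-balanced tree, in the order of Lemma~\ref{lem:order}. Let $\DD_v$ be the set of disks in the subtree of a node $v$. At $v$, store the least radius in $\DD_v$ and a farthest neighbor structure for $\DD_v$. An update inserts or deletes one disk at $O(\log n)$ nodes. A rotation changes $\DD_v$ for $O(1)$ nodes, whose structures we rebuild by insertions. Least radii are recomputed from the children. Thus $m$ updates to $\DD$ cause $O(m\log n)$ updates to farthest neighbor structures, which gives the update time.

A disk $E$ blocks all of $\DD_v$ if and only if
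\[
\min_{D\in\DD_v} r_D\ \ge\ r_E
\qquad\text{and}\qquad
\max_{D\in\DD_v}\bigl(\|p_E-p_D\|-r_D\bigr)\ \le\ 17r_E ,
\]
which we can test in $O(\log^2 n)$ time. We run \texttt{Scan} as a left-to-right traversal of the tree. On reaching a node $v$, we skip its subtree if there is a top disk and it blocks all of $\DD_v$. Otherwise we \emph{enter} $v$: we recurse on its children or, at a leaf, perform steps~2 and~3. Skipped disks do not change the stack, so the outcome is exactly that of \texttt{Scan}.

If we enter $v$, then some disk of $\DD_v$ is pushed, since otherwise the same top disk would have blocked all of $\DD_v$. With $k$ pushes we therefore enter $O(k\log n)$ nodes, and we test only the root and the children of entered nodes. This takes $O((k+1)\log^3 n)$ time.

Scan all four classes and let $S$ be the largest of the four outputs. By Lemma~\ref{lem:scan}, each scan pushes at most $2|S|$ disks. This gives the time bound, as well as $\OPT\le 4\cdot361\cdot2\,|S|=2888\,|S|$.
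\end{proof}

\subsection{Dynamic Maintenance by Periodic Recomputation}\label{sec:dyn}

An update changes $\OPT$ by at most one, so a large solution stays good for a long time.

\mainthm*

\begin{proof}
Maintain the structure of Lemma~\ref{lem:skip} and work in phases. A phase begins by computing $S$ with that lemma; let $s$ be its size at that moment. The phase lasts for $\lfloor s/2\rfloor+1$ updates, and the next phase begins as part of the last of them. Within a phase, we change $S$ only by removing deleted disks, in $O(1)$ time each if $S$ is a doubly linked list with pointers from the disks.

Whenever an update is complete, at most $s/2$ updates have occurred since $S$ was computed. Hence $|S|\ge s/2$ and
\[
\OPT\ \le\ 2888\,s+s/2\ \le\ 5777\,|S|.
\]
The set computed at the end of the phase has size at most $\OPT=O(s+1)$. Computing it takes $O((s+1)\log^3 n)$ time, which is $O(\log^3 n)$ per update of the phase. The expected amortized update time is thus $O(U(n)\log n+\log^3 n)$. This is polylogarithmic by Theorem~\ref{thm:env}, and it is $O(\log^5 n)$ with Liu's bound.
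\end{proof}

The set $S$ does not depend on the random choices of the farthest neighbor structures, so randomness affects only the running time.

\section{Two Extensions}\label{sec:ext}

\paragraph{Hypercubes.}
For hypercubes, the same proof works without Theorem~\ref{thm:env}.

\begin{corollary}\label{cor:cubes}
For axis-aligned hypercubes in any fixed dimension $d$, an independent set of size $\Omega(\OPT)$ can be maintained deterministically in $O(\log n)$ amortized time per update.
\end{corollary}

\begin{proof}
View hypercubes as $L_\infty$-balls. Lemma~\ref{lem:order} holds with $2^d$ classes, and Lemmata~\ref{lem:pack} and~\ref{lem:scan} hold with $19^d$ in place of $361$. To decide whether all hypercubes of $\DD_v$ meet $17E$, it suffices to know their largest lower endpoint and smallest upper endpoint on each axis. These $2d$ numbers can be recomputed from the children of $v$ in $O(1)$ time. A tree update now takes $O(\log n)$ time, and a scan takes $O((k+1)\log n)$ time. Section~\ref{sec:dyn} applies with adjusted constants.
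\end{proof}

\paragraph{Few Changes per Update.}
Our set $S$ undergoes $O(1)$ amortized changes per update. The proof in~\cite{BNTW} gives $O(1)$ changes in the worst case, although its theorem does not state this. We can recover this property by spreading each replacement of $S$ over a phase, as in~\cite{CIK21}. Counting degrees takes the place of their separators.

\begin{corollary}\label{cor:changes}
With a larger constant ratio, Theorem~\ref{thm:main} holds with $O(1)$ changes to the independent set in every update.
\end{corollary}

\begin{proof}
Let $C=2888$, and let $\varepsilon>0$ be a sufficiently small constant. A phase now begins with the current solution $A$ and a fresh set $B$ of size $s$ from Lemma~\ref{lem:skip}. It lasts for $t=\lfloor\varepsilon s\rfloor+1$ updates, during which we turn $A$ into $B$, always omitting the disks deleted in the meantime. If the previous phase had parameters $s_0$ and $t_0$, then $s\le Cs_0+t_0=O(t_0)$, so that phase pays for $O((s+1)\log^3n)$ work.

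We have $|A|\le Cs$, so for $s<1/\varepsilon$ we replace $A$ by $B$ at once. Assume $s\ge1/\varepsilon$. For small $\varepsilon$, the inequality $s\le Cs_0+t_0$ then forces $t_0\le s_0/4$. Hence $|A|\ge 3s_0/4\ge s/(2C)$.

Treat a disk in $A\cap B$ as two copies. In each intersecting pair from $A\times B$, one disk blocks the other. By Lemma~\ref{lem:pack}, there are at most $\Delta s$ such pairs, where $\Delta=361(C+1)$. A standard plane sweep lists them in $O(s\log s)$ time. Go through $B$ by nondecreasing number of neighbors in $A$. For each disk, remove its remaining neighbors one at a time, and then add the disk. Finally remove the rest of $A$. This takes at most $(C+1)s$ steps and preserves independence.

While exactly $j<s$ disks have been added, at most $\Delta(j+1)$ have been removed. Ignoring deletions, the size is then at least $\max\{j,\,|A|-\Delta(j+1)\}\ge |A|/(\Delta+1)-1$, and afterwards it is at least $s$. So it is always at least $\gamma s-1$, where $\gamma=1/(2C(\Delta+1))$. Spread the steps evenly over the phase, which gives $O(C/\varepsilon)$ steps per update. At most $t\le2\varepsilon s$ disks are deleted. For $\varepsilon\le\gamma/6$, the solution thus keeps size at least $(\gamma-3\varepsilon)s\ge\gamma s/2$, while $\OPT\le(C+1)s$.
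\end{proof}

\section{Conclusions}

In quadtree postorder, a greedy algorithm can afford to test each disk against a single earlier disk. A search tree makes this algorithm output-sensitive, and periodic recomputation makes it dynamic. We have not optimized the approximation ratio, and it would be interesting to reach a small constant with an equally short argument. The grids serve only to establish Lemma~\ref{lem:order}. Can an order with the same two properties be maintained on a real RAM without rounding?

\end{document}
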